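\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Transversals to line segments: a short proof]
{A short proof of the bound on transversals to line segments in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"onnimann, Everett, Lazard, Sottile and Whitesides proved that the lines
meeting $n\geq 3$ segments in $\R^3$ form at most $n$ connected components, and
that every count up to $n$ occurs. We give a short, self-contained proof. The
upper bound has two cases, one settled by interpolating between two linear maps
and the other by rotating a line in a plane.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{transversal} to a collection of segments is a line that meets each of
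them. A segment may contain both, one or neither of its endpoints, and it may be
a single point. No disjointness or general position is assumed. How many
connected components can the transversals to $n$ segments form?

In the plane, the answer comes from the work of Edelsbrunner et
al.~\cite{EMPRWW}, in which the components are separated by the slopes of the
segments. Katchalski, Lewis and Zaks~\cite{KLZ} proved the related fact that $n$
disjoint segments in the plane have at most $n$ geometric permutations. In
$\R^3$, where the question arises in visibility computations, Br\"onnimann,
Everett, Lazard, Sottile and Whitesides~\cite{BELSW} showed that the maximum is
$n$; see \cite{BELSW05} for the journal version. There is no such bound for
general convex sets. Cheong, Goaoc and Holmsen~\cite{CGH} exhibit three segments
and one compact convex set whose transversals form a Cantor set.

The proof in \cite{BELSW} classifies the positions of the lines that support the
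segments, after a reduction that makes these lines distinct. If three of them are
pairwise skew, it uses the two types of doubly ruled quadric and the possible
positions of a fourth line. If two are coplanar, it runs through a chain of
subcases, several of which lead to a planar problem. That problem is solved by
duality, with an additional step to join two regions at infinity.

We avoid this classification by choosing one transversal from each component and
looking at the positions of the chosen lines. Only one distinction is then needed:
whether or not two of them are coplanar.

\section{Our results}

Two transversals belong to the same \emph{component} when a continuous path of
transversals joins them. An upper bound on these path components also bounds the
number of topological components, and the two notions agree in the examples below.
We give a new proof of the main theorem of \cite{BELSW}.

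\begin{thm}\label{T:main}
Let $n\geq 3$. The transversals to any $n$ segments in $\R^3$ form at most $n$
components. In particular, there are either at most $n$ transversals or infinitely
many. Each of $0,1,\dots,n$ occurs as the number of transversals, and each of
$1,\dots,n$ occurs as the number of components of an infinite set of transversals.
\end{thm}

The proof of the upper bound uses neither quadrics nor duality. All it needs to
know about a segment is that it is a convex subset of a line, so points, open
ends and overlaps require no separate treatment.

Several ingredients have earlier sources. The linear maps of
Section~\ref{sec:skew} are the classical projections of one line onto another
from a third line, familiar from the theory of reguli (see \cite{PW}).
Lemma~\ref{L:plane} is a primal form of the slope count of \cite{EMPRWW}. The
count that follows it is related to the count for two pencils of lines in
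\cite[\S 3.2]{BELSW}. The examples in Section~\ref{sec:examples} are the
hyperboloid examples of \cite[\S 3.1]{BELSW}, written in coordinates. What is new
is the division into cases by transversals, the sign and interpolation argument
for the skew case, and the reduction of the whole remaining case to two uses of
one lemma.

\section{Proof of Theorem~\ref{T:main}}\label{sec:proof}

\emph{Parallel transversals belong to the same component}: by convexity, every
parallel line in the strip between them is a transversal. Suppose that the
segments have a common point. The lines through it form a path-connected set of
transversals, and every transversal is parallel to one of them, so there is just
one component. We therefore assume that \emph{the segments $s_1,\dots,s_n$ have
no common point}.

Suppose that $t_0,\dots,t_n$ are transversals from $n+1$ different components.
There are two cases.
\begin{enumerate}
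\item The chosen transversals are pairwise skew.
\item Two chosen transversals are coplanar.
\end{enumerate}
We derive a contradiction in each case, and then give the examples.

\subsection{The chosen transversals are pairwise skew}\label{sec:skew}

Choose points $x_{ij}\in s_i\cap t_j$. Number the segments so that
$x_{10},\dots,x_{n0}$ appear in this order along $t_0$, with ties allowed. Regard
$\R^3$ as the hyperplane $h=1$ of $\R^4$, where $h$ is the last coordinate, and
let $T_j$ be the two-dimensional linear span of $t_j$. Skewness means that
$\R^4=T_j\oplus T_k$ whenever $j\neq k$.

For each $j\in\{0,\dots,n\}$, pick an index $k\notin\{0,j\}$ and let
$A_j\colon T_0\to T_j$ be the projection along $T_k$. The points $x_{i0}$,
$x_{ij}$ and $x_{ik}$ lie on $s_i$, and the last differs from the other two. Hence
$x_{i0}=\alpha_{ij}x_{ij}+(1-\alpha_{ij})x_{ik}$ for some $\alpha_{ij}\neq 0$,
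and so
\[
  A_jx_{i0}=\alpha_{ij}\,x_{ij}\qquad (1\leq i\leq n).
\]
Thus $\alpha_{ij}$ is the value at $x_{i0}$ of the affine function $h\circ A_j$
on $t_0$, and the sequence $\alpha_{1j},\dots,\alpha_{nj}$ changes sign at most
once. Negating $A_j$ and this sequence if necessary, we may assume that
$\alpha_{1j}>0$. Only $n$ sign patterns remain. Among the $n+1$ indices there are
therefore two, $j$ and $j'$, such that $\alpha_{ij}$ and $\alpha_{ij'}$ have the
same sign for every $i$.

For $0\leq\tau\leq 1$, put $B_\tau=(1-\tau)A_j+\tau A_{j'}$. Since the signs agree,
\[
  B_\tau x_{i0}=(1-\tau)\alpha_{ij}\,x_{ij}+\tau\alpha_{ij'}\,x_{ij'}
\]
is a nonzero multiple of a point of $[x_{ij},x_{ij'}]\subseteq s_i$. So the
subspace $B_\tau(T_0)$ meets every segment. It has dimension two, since otherwise
it would meet $\R^3$ in a single point common to all the segments. Hence
$B_\tau(T_0)\cap\R^3$ is a transversal that moves continuously from $t_j$ to
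$t_{j'}$, a contradiction.

\subsection{Two chosen transversals are coplanar}\label{sec:coplanar}

We use the following observation twice.

\begin{lem}\label{L:plane}
If a plane $H$ contains $k\geq 2$ transversals from different components, then it
contains $k$ of the segments, nondegenerate and with distinct directions. If the
$k$ transversals share a point, these segments can be chosen to avoid it.
\end{lem}

\begin{proof}
No two of the $k$ transversals are parallel, so they cut the circle
$\R/\pi\mathbb{Z}$ of directions in $H$ into $k$ disjoint open arcs. Let $I$ be
one of these arcs, let $t$ and $t'$ be the transversals at its ends, and let $o$
be their common point. Rotate $t$ about $o$ to $t'$ through the directions in $I$.
As $t$ and $t'$ belong to different components, some line on the way misses some
segment $s$.

Then $o\notin s$, so $s$ meets $t$ and $t'$ in points $x$ and $y$ that form a
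nondegenerate triangle with $o$. In particular $s\subset H$. The rotation sweeps
either the interior or the exterior angle of this triangle at $o$. It must be the
exterior angle, because one of the lines misses the side $xy$. The rotation thus
passes through the parallel to $xy$, which says that the direction of $s$ lies
in $I$.

Each arc supplies one segment in this way. If the $k$ transversals share a point,
that point is $o$ for every arc.
\end{proof}

Now let $H$ be a plane containing exactly $k\geq 2$ of the lines $t_0,\dots,t_n$.
By the lemma, $H$ contains $k$ segments with distinct directions. So $k\leq n$,
and there are $m=n+1-k\geq 1$ chosen lines not contained in $H$. Each of them
meets $H$ in only one point, which must lie on all $k$ segments. Segments with
distinct directions share at most one point, so this is the same point $q$ for all
$m$ lines.

Since the segments have no common point, some segment $s$ avoids $q$. The $m$
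lines pass through $q$ and meet $s$, so they lie in a plane containing $q$ and
$s$. It follows that at least $m$ segments avoid $q$: take $s$ itself if $m=1$,
and apply the lemma if $m\geq 2$. Together with the $k$ segments that contain $q$,
this makes $k+m=n+1$ segments, a contradiction. The upper bound is proved.

\subsection{All the counts occur}\label{sec:examples}

Write the points of $\R^3$ as $(w,z)\in\mathbb{C}\times\R$, and let $Q$ be the
hyperboloid $|w|^2=1+z^2$. It contains no horizontal line, and it contains the line
$w=u+vz$ exactly when $|u|=1$ and $v=\pm\ii u$. The lines on $Q$ are therefore
\[
  a_\theta\colon\ w=e^{\ii\theta}(1+\ii z),\qquad
  b_\varphi\colon\ w=e^{\ii\varphi}(1-\ii z),\qquad
  \theta,\varphi\in\R/2\pi\mathbb{Z}.
\]
The lines $a_\theta$ are pairwise disjoint. A line that meets three of them has
three points on $Q$, so it lies on $Q$ and is some $b_\varphi$. Moreover,
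$b_\varphi$ meets $a_\theta$ at height $z$ exactly when
$\varphi=\theta+2\arctan z$. Hence, for every closed arc $C$ that avoids
$\theta+\pi$, there is a closed segment of $a_\theta$ met by precisely the
$b_\varphi$ with $\varphi\in C$. Here an arc may be a point, but not the whole
circle.

Given $n\geq 3$ closed arcs $C_1,\dots,C_n$, choose distinct angles $\theta_i$
with $\theta_i+\pi\notin C_i$, and take the corresponding segments on the lines
$a_{\theta_i}$. The map $\varphi\mapsto b_\varphi$ is then a homeomorphism from
$C_1\cap\dots\cap C_n$ onto their set of transversals.

For $1\leq k\leq n$, any union of $k$ disjoint closed arcs is such an
intersection: take the complements of its $k$ gaps, with repetitions if $k<n$. A
union of $k$ points gives exactly $k$ transversals. A union of $k$ arcs of positive
length gives infinitely many transversals in exactly $k$ components. Finally,
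taking $C_1$ and $C_2$ disjoint gives no transversal. This completes the proof of
Theorem~\ref{T:main}.\qed

\section{Conclusion}

The upper bound follows from the relative positions of $n+1$ transversals, without
a description of the set of all transversals. We close with two by-products of
this approach.

First, the bound holds for $n\geq 3$ segments, rays or lines in $\R^d$, for every
$d\geq 3$. Boundedness was never used, and the dimension entered only in
Section~\ref{sec:skew}. There, each $s_i$ meets the skew lines $t_0$ and $t_1$, and
so lies in the three-dimensional flat that they span. Each $t_j$ lies in this flat
too, because the points $x_{1j},\dots,x_{nj}$ are not all equal. The argument then
applies inside the flat.

Second, the same two cases recover the special configurations that
\cite{BELSW} shows to be necessary for three or more transversals. If two distinct
transversals lie in a plane, then every segment not contained in that plane meets
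it at their crossing point. If three transversals are pairwise skew, they belong
to one ruling of a doubly ruled quadric~\cite{PW}, and every segment lies on a line
of the other ruling. For the finer counts within each configuration and for an
$O(n\log n)$-time algorithm, which are not part of Theorem~\ref{T:main}, we refer
to \cite{BELSW}.

\end{document}
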